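\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bN}{\partial\mathfrak{N}}
\newcommand{\IntN}{\mathrm{Int}(\mathfrak{N})}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Volh}{\widehat{\mathrm{Vol}}}
\newcommand{\Leb}{\sigma_{\mathrm{Leb}}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
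\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Scaling Theorem for\\
Carnot--Carath\'eodory Balls on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street extended the scaling maps of Nagel, Stein, and Wainger from the interior of a manifold to its
non-characteristic boundary. We give a short proof of his theorem, with all of its conclusions and for
arbitrary formal degrees. The scaling maps are compositions of flows of the given vector fields, along
paths which visibly stay in the manifold, and their derivative estimates come from one matrix identity.
Neither the interior theory nor any form of Chow's theorem is assumed.
\end{abstract}

\section{Introduction}
In \cite{NSW85}, Nagel, Stein, and Wainger showed that a small Carnot--Carath\'eodory ball has coordinates in
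which the underlying H\"ormander vector fields, suitably rescaled, obey estimates independent of the center and
the radius. Street \cite[Theorem 5.5]{Str25} constructed such coordinates on a manifold with boundary, up to the
non-characteristic part of the boundary. His theorem is a basic tool for maximally subelliptic boundary value
problems; see \cite{Str26} for an application to heat kernels. Our purpose is to prove it in a simpler way.
\textit{A reader who knows \cite{Str25} can begin with the statement, Theorem \ref{thm:main}. The whole proof
consists of Lemma \ref{lem:normal} and Sections \ref{sec:family}--\ref{sec:proof}.}

The argument in \cite[Sections 5.3--5.6]{Str25}, which is the only earlier proof we know, has four stages:
\begin{itemize}
\item The scaling theorem for manifolds without boundary is imported from \cite{NSW85,SS18,Str23}.
\item A quantitative Chow theorem is proved on a half-cube, using iterated commutators of flows.
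\item Charts centered on the boundary are built from an auxiliary list of tangential commutators. They are
estimated by comparison with the imported charts, and the Chow theorem places their images inside balls.
\item These charts are recentered, to reach points close to the boundary.
\end{itemize}
We replace all four by one construction (Proposition \ref{prop:chart}), which also proves the interior theorem.
It rests on three observations:
\begin{itemize}
\item Commutators may be traded for \emph{conjugates} of the given vector fields. A chart made from flows of
conjugates takes values in the ball by its definition.
\item The differential of this chart, and the vector fields along it, contain the same degenerate matrix as a
factor. The factor cancels on pulling back and leaves the explicit formula \eqref{eq:pullback}.
\item Near a non-characteristic point, the rescaled vector fields remain smooth down to radius zero after the
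normal variable is stretched. So the same construction applies there.
\end{itemize}
The only tools are the basic theory of ODEs, the inverse function theorem, the contraction principle, and
linear algebra.

    \subsection{The role of conjugation}
Consider $W_1=y_2\partial_{y_1}$ and $W_2=\partial_{y_2}$, both of degree one, on the half-plane $\{y_2\geq 0\}$.
The ball of radius $\delta$ about $x$ has width about $\delta(x_2+\delta)$. The term $\delta^2$ is usually
obtained from the commutator $[\delta W_2,\delta W_1]$, and one must then show that its flow can be imitated by
admissible paths in the half-plane. Instead, fix a small $s>0$ and put
\[
Z_1=(e^{s\delta W_2})^*\delta W_1=\delta(y_2+s\delta)\partial_{y_1},\qquad Z_2=\delta W_2 .
\]
The chart $e^{t_2Z_2}e^{t_1Z_1}x=(x_1+t_1\delta(x_2+s\delta),\,x_2+t_2\delta)$ has the right shape. Moreover, the
flow of $Z_1$ is exactly realized by an admissible path: move away from the boundary, follow $\delta W_1$, and move
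back. Since $s$ is fixed, the chart is smooth in $t$. The general construction follows this pattern.

Several ingredients come from earlier work. Choosing a frame with maximal determinant is due to \cite{NSW85}, and
Tao and Wright \cite{TW03} showed that ODE arguments can replace the Campbell--Hausdorff formula there; see also
\cite{SS18}. Products of flows of commutators serve as charts in Jean's uniform ball--box theorem \cite{Jea01}.
The closest predecessors of our charts are the almost exponential maps of Morbidelli \cite{Mor00} and of Montanari
and Morbidelli \cite{MM12}. Those also factor into flows of the given vector fields, but they involve fractional
powers of $t$ and need not be smooth. Conjugated vector fields are the basic device in the orbit theorem of
Sussmann \cite{Sus73} and Stefan \cite{Ste74}, and Lemma \ref{lem:flow} goes back to Hermann \cite{Her62}; see also
\cite{AS09}. We treat the radius as a variable in a finitely generated module of vector fields, as in
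\cite{AMY22,Moh22}. For injectivity we use a crude form of Yorke's bound on periods \cite{Yor69}; Debord
\cite{Deb13} used such bounds for singular foliations. Finally, from \cite{Str25} we keep the division into centers
near and far from the boundary, the subtraction of multiples of a transversal vector field, the use of its flow as
the last coordinate, and the idea of moving inward before moving outward.

\section{Basic definitions}\label{sec:defs}
Throughout, $\fN$ is a smooth $n$-manifold with (possibly empty) boundary, $\Vol$ is a smooth, strictly positive
density on $\fN$, and $W_1,\ldots,W_r$ are smooth vector fields on $\fN$ carrying \emph{formal degrees}
$d_1,\ldots,d_r\in\{1,2,\ldots\}$. For a word $w=(j_1,\ldots,j_k)$ we call
\[
W_w=[W_{j_1},[W_{j_2},\ldots,[W_{j_{k-1}},W_{j_k}]\ldots]]
\]
a \emph{commutator of order $k$}; those of order one are the $W_j$. \emph{H\"ormander's condition of order $m$}
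holds at $x$ if the commutators of order at most $m$ span $T_x\fN$. We assume that it holds, of some order, at each
point. Let $\Gen(W,d)$ be the set of pairs obtained from the $(W_j,d_j)$ by repeatedly bracketing the vector fields
and adding the degrees. By the Jacobi identity, each such bracket is an integer combination of commutators $W_w$ of
the same order and degree.

As in \cite{Str25}, we fix a manifold without boundary $\fM$ containing $\fN$ as a closed embedded submanifold of
codimension zero. We also fix extensions $\Wh_j$ and $\Volh$ to $\fM$ which satisfy H\"ormander's condition and are
strictly positive, respectively. If these are not supplied, one can extend the data to the double of $\fN$ and take
for $\fM$ a small neighborhood of $\fN$.

\begin{definition}\label{def:ball}
The ball $B(x,\delta)$ consists of the endpoints $\gamma(1)$ of the absolutely continuous paths
$\gamma:[0,1]\to\fN$ such that
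\[
\gamma(0)=x,\qquad \gamma'=\sum_{j=1}^r a_j\,\delta^{d_j}W_j(\gamma)\ \text{ a.e.},\qquad
\Big\|\sum_{j=1}^r|a_j|^2\Big\|_{L^\infty([0,1])}<1 .
\]
The associated extended metric is $\rho(x,y)=\inf\{\delta>0:y\in B(x,\delta)\}$. Using the $\Wh_j$ and paths in
$\fM$ instead, we obtain $\Bh(x,\delta)$ and $\hat\rho$.\footnote{The balls are $\sigma$-compact, and so
measurable: the paths which stay in a given compact set and have $\sum|a_j|^2\leq 1-1/k$ form a compact set, by the
Arzel\`a--Ascoli theorem and weak-$*$ compactness.}
\end{definition}

    \subsection{Non-characteristic points}
\begin{definition}
For $x\in\bN$, let $\deg(x)$ be the least $\ell$ for which some $(Y,\ell)\in\Gen(W,d)$ has $Y(x)\notin T_x\bN$.
A point of $\bN$ is \emph{non-characteristic} if $\deg$ is constant near it. We write $\fN^{\mathrm{nc}}$ for the
union of $\IntN$ and the set of non-characteristic points.
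\end{definition}

This hypothesis will enter only through the next lemma.

\begin{lemma}\label{lem:normal}
Let $x_0\in\bN$ be non-characteristic and let $\nu=\deg(x_0)$. After renumbering the vector fields, there are
coordinates $y$ on $\fM$, centered at $x_0$, in which $\fN=\{y_n\geq0\}$,
\[
\Wh_r=\pm\partial_{y_n},\qquad d_r=\nu,\qquad\text{and}\qquad
d_j<\nu\implies \Wh_jy_n=y_nb_j(y)\ \text{ with $b_j$ smooth}.
\]
\end{lemma}
\begin{proof}
Near $x_0$, every element of $\Gen(W,d)$ of degree less than $\nu$ is tangent to $\bN$, and hence so is the bracket
of any two of them. The element of degree $\nu$ which is transversal at $x_0$ must therefore be one of the $W_j$,
say $W_r$. Flowing out of a chart of $\bN$ along $\pm\Wh_r$ gives the coordinates. If $d_j<\nu$, then $\Wh_jy_n$
vanishes on $\{y_n=0\}$, and so is divisible by $y_n$.
\end{proof}

\section{Global corollaries}
To illustrate Theorem \ref{thm:main} we recall two of its consequences from \cite[Section 3]{Str25}; they are not
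used later. For this section only, suppose that $\fN$ is compact and connected and that $\fN^{\mathrm{nc}}=\fN$.
We apply the theorem with $\cK=\fN$.

\begin{corollary}
$\rho$ is a metric which induces the topology of $\fN$, and $\hat\rho\leq\rho\leq C\hat\rho$ on $\fN\times\fN$.
\end{corollary}
\begin{proof}
By parts \ref{m:diffeo}--\ref{m:contain}, each ball is a neighborhood of its center. The balls shrink to their
centers as $\delta\to0$, because the $W_j$ are bounded. So the topologies agree, and $\rho$ is finite by
connectedness and bounded by compactness. Clearly $\hat\rho\leq\rho$. Part \ref{m:contain} gives
$\rho\leq\xi_1^{-1}\hat\rho$ where $\hat\rho<\xi_1\delta_1$, and the boundedness of $\rho$ covers the remaining
pairs.
\end{proof}

\begin{corollary}
$\Vol(B(x,2\delta))\leq C\,\Vol(B(x,\delta))$ for all $x\in\fN$ and $\delta>0$.
\end{corollary}
\begin{proof}
Combine part \ref{m:doubling1} with $\Vol(\fN)<\infty$.
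\end{proof}

\section{Scaling}
We state the theorem in Section \ref{sec:main}. Section \ref{sec:family} contains the construction of the charts,
Section \ref{sec:local} applies it near one point of $\fN^{\mathrm{nc}}$, and Section \ref{sec:proof} collects the
conclusions.

    \subsection{The unit scale}
We use the maximum norm $|\cdot|$ on vectors and the corresponding operator norm $\|\cdot\|$ on matrices. Put
\[
Q(a)=\{t\in\R^n:|t|<a\},\qquad Q_{\geq c}(a)=\{t\in Q(a):t_n\geq c\},\qquad Q_{=c}(a)=\{t\in Q(a):t_n=c\}.
\]
A family of functions or vector fields is \emph{bounded in $C_b^\infty(Q(a))$} if, for each multi-index $\alpha$,
the derivatives $\partial^\alpha$ of its members have a common bound on $Q(a)$. A list $X=(X_1,\ldots,X_q)$ of
vector fields on an open subset of $\R^n$ is identified with the $n\times q$ matrix having these columns, and
$\mu(X)$ denotes the largest absolute value of an $n\times n$ minor of that matrix.

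\begin{definition}
A family of lists of $r$ vector fields on $Q(1)$ \emph{satisfies H\"ormander's condition uniformly} if it is
bounded in $C_b^\infty(Q(1))$ and there are $k$ and $c>0$ such that, for each list in the family, the matrix $X$ of
its commutators of order at most $k$ has $\mu(X)\geq c$ on $Q(1)$.
\end{definition}

    \subsection{The main scaling result}\label{sec:main}
Fix a compact set $\cK\subseteq\fN^{\mathrm{nc}}$, a relatively compact open set $\Omega\subseteq\fM$ containing
$\cK$, and $m$ such that H\"ormander's condition of order $m$ holds on $\overline\Omega\cap\fN$. Let
$(Y_1,\ell_1),\ldots,(Y_q,\ell_q)$ be the elements of $\Gen(\Wh,d)$ of degree at most $m\max_jd_j$. They include
the $(\Wh_j,d_j)$, and they span the tangent space near $\cK$. Set
\[
Y_i^\delta=\delta^{\ell_i}Y_i,\qquad Y^\delta=(Y_1^\delta,\ldots,Y_q^\delta),\qquad
\Lambda(x,\delta)=\max_{i_1,\ldots,i_n}\Vol(x)\big(Y^\delta_{i_1}(x),\ldots,Y^\delta_{i_n}(x)\big).
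\]
The constants implicit in $\lesssim$ and $\approx$ are independent of the center and the radius, and
$a\wedge b=\min\{a,b\}$.

\begin{theorem}[Street {\cite[Theorem 5.5]{Str25}}]\label{thm:main}
There are $\delta_1\in(0,1]$ and maps $\Psi_{x,\delta}:Q(1)\to\Bh(x,\delta)$, for $x\in\cK$ and
$\delta\in(0,\delta_1]$, with the following properties. Unless another range is given, they hold for all such $x$
and $\delta$.
\begin{enumerate}[(a),series=main]
\item\label{m:omega} $\Bh(x,\delta)\subseteq\Omega$.
\item\label{m:vol} $\Vol(B(x,\delta))\approx\Lambda(x,\delta)$.
\item\label{m:vol1} For all $\delta>0$,
$\Vol(B(x,\delta))\wedge1\approx\Lambda(x,\delta)\wedge1\approx\Vol(B(x,\delta\wedge\delta_1))$.
\item\label{m:doubling} $\Vol(B(x,2\delta))\lesssim\Vol(B(x,\delta))$.
\item\label{m:doubling1} For all $\delta>0$,
\[
\Vol(B(x,2\delta))\wedge1\lesssim\Vol(B(x,\delta))\wedge1,\qquad
\Vol(B(x,(2\delta)\wedge\delta_1))\lesssim\Vol(B(x,\delta\wedge\delta_1)).
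\]
\item\label{m:center} $\Psi_{x,\delta}(0)=x$.
\item\label{m:diffeo} $\Psi_{x,\delta}$ is a smooth diffeomorphism of $Q(1)$ onto an open subset of $\Omega$.
\item\label{m:flat} For some $c_0=c_0(x,\delta)\in[-1,0]$,
\[
\Psi_{x,\delta}(Q(1))\cap\fN=\Psi_{x,\delta}(Q_{\geq c_0}(1)),\qquad
\Psi_{x,\delta}(Q(1))\cap\bN=\Psi_{x,\delta}(Q_{=c_0}(1)).
\]
\item\label{m:contain} For each $\eta_1\in(0,1/2)$ there is $\xi_1\in(0,1]$, independent of $x$ and $\delta$, with
\begin{gather*}
\Bh(x,\xi_1\delta)\subseteq\Psi_{x,\delta}(Q(\eta_1))\subseteq\Psi_{x,\delta}(Q(1))\subseteq\Bh(x,\delta),\\
\Bh(x,\xi_1\delta)\cap\fN\subseteq\Psi_{x,\delta}(Q_{\geq c_0}(\eta_1))
\subseteq\Psi_{x,\delta}(Q_{\geq c_0}(1))\subseteq B(x,\delta).
\end{gather*}
\end{enumerate}
Write $\Wh_j^{x,\delta}=\Psi_{x,\delta}^*\delta^{d_j}\Wh_j$ and
$\Psi_{x,\delta}^*\Volh=h_{x,\delta}\Lambda(x,\delta)\Leb$, where $\Leb$ is Lebesgue density.
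\begin{enumerate}[resume*=main]
\item\label{m:hor} The lists $\Wh_1^{x,\delta},\ldots,\Wh_r^{x,\delta}$ satisfy H\"ormander's condition uniformly.
\item\label{m:normal} There is $D\geq1$, independent of $x$ and $\delta$, such that whenever
$\Psi_{x,\delta}(Q(1))$ meets $\bN$, we have $\Wh_{j_0}^{x,\delta}=\pm D\partial_{t_n}$ for some
$j_0=j_0(x,\delta)$.
\item\label{m:hsmooth} The functions $h_{x,\delta}$ are bounded in $C_b^\infty(Q(1))$.
\item\label{m:hpos} $h_{x,\delta}\gtrsim1$ on $Q(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \ref{m:center}--\ref{m:flat}, $c_0=0$ exactly when $x\in\bN$, and $c_0=-1$ exactly when the image of
$\Psi_{x,\delta}$ lies in $\IntN$. The case $\bN=\emptyset$ is the scaling theorem of Nagel, Stein, and Wainger.
\end{remark}

    \subsection{Scaling a family of vector fields}\label{sec:family}
Here we work near the origin of $\R^n$, with variable $z$. Functions and vector fields may depend smoothly on
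$\delta$ and on finitely many other real parameters (times of flows). They are regarded as germs at the origin in
all of these variables together. In particular, \emph{they are smooth across $\delta=0$}; this is the source of all
the uniformity below. Brackets, flows, and pullbacks act in $z$ alone, and modules are modules over these smooth
functions.

For a list $V=(V_1,\ldots,V_r)$, let $\sF(V)$ be the module generated by the commutators $V_w$. It is the smallest
module which contains the $V_j$ and is closed under brackets, so it depends only on the module generated by the
$V_j$. A \emph{broken $V$-path} follows finitely many of the vector fields $\pm V_j$ in succession, with $\delta$
fixed. Its \emph{duration} is the total time taken.

\begin{proposition}\label{prop:chart}
Let $V=(V_1,\ldots,V_r)$ and $X=(X_1,\ldots,X_q)$ depend only on $(z,\delta)$. Suppose that $X_1,\ldots,X_q$
generate $\sF(V)$, and that they span $\R^n$ when $\delta>0$. For every small $\lambda>0$ there is
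$\kappa\in(0,\lambda)$ with the following property. For each $z\in Q(\kappa)$ and $\delta\in(0,\kappa)$ there is a
diffeomorphism $\psi=\psi_{z,\delta}$ of $Q(\kappa)$ onto an open subset of $Q(\lambda)$, with $\psi(0)=z$, such
that:
\begin{enumerate}[(i),series=chart]
\item\label{c:smooth} As $z$ and $\delta$ vary, $\psi$, $\psi^*X$, and $\det\dd\psi/\det\dd\psi(0)$ are bounded in
$C_b^\infty(Q(\kappa))$.
\item\label{c:span} $\mu(\psi^*X)(0)\gtrsim1$.
\item\label{c:path} For each $t\in Q(\kappa)$, a broken $V$-path in $Q(\lambda)$, of duration less than $\lambda$,
joins $z$ to $\psi(t)$.
\end{enumerate}
If $V_r=\partial_{z_n}$ and $V_jz_n=0$ for $j<r$, we may also arrange that:
\begin{enumerate}[resume*=chart]
\item\label{c:bdry} The last coordinate of $\psi(t)$ is $z_n+t_n$, and $\psi^*\partial_{z_n}=\partial_{t_n}$. Along
the path in \ref{c:path}, the last coordinate is at least $\min\{z_n,z_n+t_n\}$.
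\end{enumerate}
\end{proposition}

We prove two lemmas first, under the hypotheses of the proposition. Write $\sF=\sF(V)$. Its elements are the
products $Xf$, where $f$ is a smooth column vector.

\begin{lemma}\label{lem:flow}
Let $Y,Z\in\sF$ and let $\tau$ be a new parameter. Then
\[
(e^{\tau Z})^*Y=Y+\tau[Z,Y]+\tau^2R\qquad\text{for some }R\in\sF.
\]
In particular, $(e^{\tau Z})^*Y\in\sF$.
\end{lemma}
\begin{proof}
Since $\sF$ is closed under brackets, $[Z,X]=XC$ for a smooth $q\times q$ matrix $C$. Thus
$X_\tau=(e^{\tau Z})^*X$ solves the linear ODE
\[
\partial_\tau X_\tau=(e^{\tau Z})^*[Z,X]=X_\tau\,(C\circ e^{\tau Z}).
\]
By uniqueness $X_\tau=X\Gamma$, where $\Gamma$ is the smooth solution of
$\partial_\tau\Gamma=\Gamma\,(C\circ e^{\tau Z})$ with $\Gamma|_{\tau=0}=I$. If $Y=Xf$, it follows that
$(e^{\tau Z})^*Y=X\phi$ with $\phi=\Gamma\,(f\circ e^{\tau Z})$. Now apply Taylor's formula in $\tau$ to $\phi$,
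noting that $X\phi=Y$ and $X\partial_\tau\phi=[Z,Y]$ at $\tau=0$.
\end{proof}

Introduce a parameter $s$. By a \emph{conjugate} we mean either $V_r$, or a vector field $Z=g^*V_j$, where $j<r$
and $g$ is a (possibly empty) composition of maps taken from $e^{sV_1},\ldots,e^{sV_r}$. Conjugates belong to $\sF$
by Lemma \ref{lem:flow}, and the flow of $Z=g^*V_j$ is
\begin{equation}\label{eq:conj}
e^{\tau Z}=g^{-1}\circ e^{\tau V_j}\circ g .
\end{equation}

\begin{lemma}\label{lem:conj}
There are a finite set $\cZ$ of conjugates and an integer $L\geq0$ such that $s^LX_1,\ldots,s^LX_q$ lie in the
module generated by $\cZ$.
\end{lemma}
\begin{proof}
Write $X_i=\sum_wf_{iw}V_w$, with finitely many words $w=(j_1,\ldots,j_k)$. By antisymmetry of the innermost
bracket, we may assume that $j_k<r$ unless $w=(r)$. Consider the difference quotients
\[
\Delta_jY=s^{-1}\big((e^{sV_j})^*Y-Y\big),\qquad V_w'=\Delta_{j_1}\cdots\Delta_{j_{k-1}}V_{j_k}.
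\]
Then $s^{k-1}V_w'$ is a signed sum of conjugates; let $\cZ$ consist of all the conjugates which occur.
By Lemma \ref{lem:flow} with $\tau=s$, we have $\Delta_jY-[V_j,Y]\in s\sF$ for $Y\in\sF$. By induction on $k$,
$V_w'-V_w\in s\sF$. Hence the vector fields $X_i'=\sum_wf_{iw}V_w'$ satisfy $X'=X(I+sC')$ for a smooth matrix $C'$.
So $X=X'(I+sC')^{-1}$ near the origin, and multiplying by a power of $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chart}]
For each ordered $n$-tuple $Z_1,\ldots,Z_n$ from $\cZ$, write $Z_k=Xf_k$ and set
\[
F_t=e^{t_nZ_n}\circ\cdots\circ e^{t_1Z_1}.
\]
A vector field is invariant under its own flow, so the chain rule gives
\[
(\dd_zF_t)^{-1}\partial_{t_k}F_t=\big(e^{t_{k-1}Z_{k-1}}\circ\cdots\circ e^{t_1Z_1}\big)^*Z_k .
\]
By Lemma \ref{lem:flow}, these vector fields lie in $\sF$, as do the $F_t^*X_i$. That is, there are matrices $H$
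and $G$, of sizes $q\times n$ and $q\times q$ and smooth in $(t,z,\delta,s)$, with
\begin{equation}\label{eq:GH}
\dd_tF_t(z)=\dd_zF_t(z)\,X(z)\,H,\qquad X(F_t(z))=\dd_zF_t(z)\,X(z)\,G .
\end{equation}
There are finitely many tuples. So all of the germs introduced so far are smooth, and the identities between them
hold, near a single closed cube about the origin. We take $\lambda$ smaller than its radius.

By \eqref{eq:conj}, when $|t|<s$ the point $F_t(z)$ is the endpoint of a broken $V$-path from $z$ of duration
$O(s)$. \emph{Fix} $s\in(0,\lambda)$ so small that, for $z,t\in Q(s)$ and $\delta\in(0,s)$, these paths have
duration less than $\lambda$ and stay in $Q(\lambda)$. Constants may now depend on $s$, but not on $z$ or $\delta$.

\emph{The chart.} Let $z\in Q(s)$ and $\delta\in(0,s)$. By Lemma \ref{lem:conj}, the vector fields in $\cZ$ span
$\R^n$ at $z$. Choose the tuple for which the matrix $P=(Z_1(z)|\cdots|Z_n(z))$ has the largest determinant in
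absolute value, and define
\[
\psi(t)=F_t(z).
\]
Then $\psi(0)=z$, $\dd\psi(0)=P$ is invertible, and \ref{c:path} holds by construction.

\emph{Estimates.} By Cramer's rule, $|P^{-1}Z(z)|\leq1$ for every $Z\in\cZ$. Lemma \ref{lem:conj} then gives
$X(z)=PA$, where $A$ is an $n\times q$ matrix with $\|A\|\lesssim1$. Thus \eqref{eq:GH} reads
\[
\dd\psi(t)=\dd_zF_t(z)\,P\,AH,\qquad X(\psi(t))=\dd_zF_t(z)\,P\,AG .
\]
At $t=0$ the first identity says that $AH=I$. Since $A$ is bounded and independent of $t$, we have
$\|AH-I\|\leq1/2$ for $t\in Q(\epsilon_0)$, where $\epsilon_0\in(0,s)$ is independent of $z$ and $\delta$. On this
cube $\psi$ is a local diffeomorphism, and
\begin{equation}\label{eq:pullback}
\psi^*X=(AH)^{-1}AG,\qquad \frac{\det\dd\psi(t)}{\det\dd\psi(0)}=\det\big(\dd_zF_t(z)\big)\det(AH).
\end{equation}
The matrix $P$, which may degenerate as $\delta\to0$, has disappeared. Each derivative of $F$, $G$, and $H$ is
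bounded on our closed cube, so \ref{c:smooth} follows. Also $(\psi^*X)(0)=A$ has the bounded right inverse
$H|_{t=0}$, so the Cauchy--Binet formula gives \ref{c:span}.

\emph{Injectivity.} The vector fields $\Zt_k=\psi^*Z_k=(\psi^*X)(f_k\circ\psi)$ are bounded in
$C_b^\infty(Q(\epsilon_0))$, and $\Zt_k(0)=\partial_{t_k}$. Therefore $E(u,a)=\exp(\sum_ku_k\Zt_k)a$ is defined and
bounded in $C^2$ on a fixed neighborhood of $(0,0)$, and $\dd_uE(0,0)=I$. Choose $\epsilon_1\in(0,\epsilon_0)$,
independent of $z$ and $\delta$, so that for $|u|,|a|\leq\epsilon_1$,
\[
\|\dd_uE(u,a)-I\|\leq\tfrac12,\qquad \sup_{Q(\lambda)}\Big\|\sum_ku_k\,\dd Z_k\Big\|\leq\tfrac12 .
\]
Put $\kappa=\epsilon_1/4$ and let $a,b\in Q(\kappa)$. The map $u\mapsto u-E(u,a)+b$ is $\frac12$-Lipschitz on
$\{|u|\leq\epsilon_1\}$ and sends $0$ to $b-a$. It therefore maps this set into itself and has a fixed point $u$,
for which $E(u,a)=b$.

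Suppose $\psi(a)=\psi(b)$. Then $\gamma(\theta)=\psi(E(\theta u,a))$, $0\leq\theta\leq1$, is a closed integral curve
of $\sum_ku_kZ_k$. Its velocity has mean zero, and $\gamma''=\sum_ku_k\,\dd Z_k(\gamma)\gamma'$. Hence
\[
\max|\gamma'|\leq\max|\gamma''|\leq\tfrac12\max|\gamma'|,
\]
and $\gamma$ is constant. As $\psi$ is a local diffeomorphism, $E(\theta u,a)$ is constant in $\theta$, so $a=b$.

\emph{The last coordinate.} Suppose $V_r=\partial_{z_n}$ and $V_jz_n=0$ for $j<r$. Follow the path described by
\eqref{eq:conj}. Since $s>0$, the last coordinate does not decrease along $g$. It is constant along $e^{\tau V_j}$,
and along $g^{-1}$ it descends monotonically to its initial value. Thus the flow of each conjugate other than $V_r$
preserves the last coordinate, and is realized by a path which never goes below its starting height. In particular
these conjugates have no $\partial_{z_n}$ component. Since $\det P\neq0$, our tuple contains $V_r$ exactly once,
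and we may order it so that $Z_n=V_r$. Then
\[
\psi(t)=\psi(t_1,\ldots,t_{n-1},0)+(0,\ldots,0,t_n),
\]
where the first term has last coordinate $z_n$. This proves \ref{c:bdry}.
\end{proof}

    \subsection{Scaling in the interior and near the boundary}\label{sec:local}
We return to the setting of Section \ref{sec:main}.

\begin{proposition}\label{prop:local}
For each $x_0\in\cK$ there is $\kappa>0$ with the following property. For all $x$ in some $\fN$-neighborhood of
$x_0$ and all $\delta\in(0,\kappa)$, there are $c\in[-\infty,0]$ and a diffeomorphism $\Phi$ of $Q(\kappa)$ onto an
open subset of $\fM$, with $\Phi(0)=x$, such that, uniformly in $x$ and $\delta$:
\begin{enumerate}[(I)]
\item\label{l:fields} $\Phi^*Y^\delta$ is bounded in $C_b^\infty(Q(\kappa))$, and
$\mu(\Phi^*Y^\delta)(0)\gtrsim1$.
\item\label{l:density} If $\Phi^*\Volh=J\Leb$, then $J/J(0)$ is bounded in $C_b^\infty(Q(\kappa))$.
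\item\label{l:balls} $\Phi(Q(\kappa))\subseteq\Bh(x,\delta)$ and $\Phi(Q_{\geq c}(\kappa))\subseteq B(x,\delta)$.
\item\label{l:flat} $\Phi^{-1}(\fN)=Q_{\geq c}(\kappa)$ and $\Phi^{-1}(\bN)=Q_{=c}(\kappa)$. If $c>-\infty$, then
$\Phi^*\delta^{d_j}\Wh_j=\pm\partial_{t_n}$ for some $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take coordinates $y$ centered at $x_0$. If $x_0\in\IntN$, let their domain lie in $\IntN$; otherwise use Lemma
\ref{lem:normal}. We always take $\lambda<1$ so small that $\overline{Q(\lambda)}$ lies in the coordinate patch.

Let $\delta^d\Wh$ denote the list $(\delta^{d_1}\Wh_1,\ldots,\delta^{d_r}\Wh_r)$. Then
\begin{equation}\label{eq:generate}
Y_1^\delta,\ldots,Y_q^\delta\ \text{ generate }\ \sF(\delta^d\Wh).
\end{equation}
Indeed, the iterated brackets of $\delta^d\Wh$ are the $\delta^\ell Y$ with $(Y,\ell)\in\Gen(\Wh,d)$. Those with
$\ell\leq m\max_jd_j$ are the $Y_i^\delta$. For larger $\ell$, write $Y=\sum_if_iY_i$ near $x_0$; then
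$\delta^\ell Y=\sum_i\delta^{\ell-\ell_i}f_iY_i^\delta$, and these coefficients are smooth across $\delta=0$.

\emph{Case 1: $x_0\in\IntN$.} Apply Proposition \ref{prop:chart} with $V=\delta^d\Wh$ and $X=Y^\delta$, and take
$\Phi=\psi_{x,\delta}$ and $c=-\infty$. Parts \ref{c:smooth} and \ref{c:span} give \ref{l:fields}. They also give
\ref{l:density}, because if $\Volh=\omega(y)\Leb$, then
\begin{equation}\label{eq:J}
\frac{J(t)}{J(0)}=\frac{\omega(\Phi(t))}{\omega(x)}\cdot\frac{\det\dd\psi(t)}{\det\dd\psi(0)} .
\end{equation}
The paths in \ref{c:path} lie in $\IntN$ and have duration less than $1$. After a linear change of time they are
paths as in Definition \ref{def:ball}. This gives \ref{l:balls} and \ref{l:flat}.

\emph{Case 2: $x_0\in\bN$, and $x$ is close to $\bN$ at scale $\delta$.} With $\nu$ as in Lemma \ref{lem:normal},
put
\[
S_\delta(z)=(z_1,\ldots,z_{n-1},\delta^\nu z_n),\qquad U_j=S_\delta^*\,\delta^{d_j}\Wh_j,\qquad
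X=S_\delta^*Y^\delta\qquad(\delta\neq0).
\]
The components of $U_j$ are $U_jz_k=\delta^{d_j}(\Wh_jy_k)\circ S_\delta$ for $k<n$, and
\[
U_jz_n=
\begin{cases}
\delta^{d_j-\nu}\,(\Wh_jy_n)\circ S_\delta, & d_j\geq\nu,\\
\delta^{d_j}z_n\,(b_j\circ S_\delta), & d_j<\nu.
\end{cases}
\]
So the $U_j$ extend smoothly across $\delta=0$, and so do the $X_i$, which are iterated brackets of them. A relation
$\delta^\ell Y=Y^\delta f$ pulls back to $S_\delta^*\delta^\ell Y=X(f\circ S_\delta)$, and this persists at
$\delta=0$ by continuity. By \eqref{eq:generate}, the $X_i$ therefore generate $\sF(U)$. Since
$U_r=\pm\partial_{z_n}$, the vector fields
\[
V_r=\partial_{z_n},\qquad V_j=U_j-(U_jz_n)\partial_{z_n}\quad(j<r)
\]
generate the same module as the $U_j$. Hence $\sF(V)=\sF(U)$, and Proposition \ref{prop:chart} applies to $V$ and
$X$, including part \ref{c:bdry}.

A broken $V$-path in $Q(\lambda)$ of duration less than $\lambda$, reparametrized linearly on $[0,1]$, has velocity
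$\sum_ja_jU_j$ with $a_j=O(\lambda)$. Fix $\lambda$ so small that $\sum_j|a_j|^2\leq1/2$, and let $\kappa_1$ be the
resulting value of $\kappa$. For
\begin{equation}\label{eq:near}
x\in Q(\kappa_1),\qquad 0<\delta<\kappa_1,\qquad 0\leq x_n<\kappa_1\delta^\nu,
\end{equation}
the point $z=S_\delta^{-1}x$ lies in $Q(\kappa_1)$. We set $\Phi=S_\delta\circ\psi_{z,\delta}$ and $c=-z_n$.

Since $\Phi^*Y^\delta=\psi^*X$, we have \ref{l:fields}. Since $S_\delta$ is linear and $\|S_\delta\|\leq1$, formula
\eqref{eq:J} still holds and gives \ref{l:density}. By \ref{c:bdry}, the last coordinate of $\Phi(t)$ is
$\delta^\nu(t_n-c)$, and $\Phi^*\delta^{d_r}\Wh_r=\pm\partial_{t_n}$; this is \ref{l:flat}. Finally, the image under
$S_\delta$ of the path in \ref{c:path} shows that $\Phi(t)\in\Bh(x,\delta)$. When $t_n\geq c$, this path stays in
$\{y_n\geq0\}=\fN$ by \ref{c:bdry}, so $\Phi(t)\in B(x,\delta)$. This is \ref{l:balls}.

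\emph{Case 3: $x_0\in\bN$ and $x_n\geq\kappa_1\delta^\nu$.} By Lemma \ref{lem:normal} there is $C$ such that, for
$y$ near $0$ and $\delta\in(0,1]$,
\[
0\leq y_n\leq\delta^\nu\implies|\delta^{d_j}\Wh_jy_n|\leq C\delta^\nu,\qquad 1\leq j\leq r .
\]
A broken $\delta^d\Wh$-path near $0$ which goes from $x$ to $\bN$ must cross the slab
$0\leq y_n\leq\kappa_1\delta^\nu$, and so has duration at least $\kappa_1/C$. Carry out the construction of Case 1
with $\lambda<\kappa_1/C$, and let $\kappa_2$ be the resulting value of $\kappa$. The paths in \ref{c:path} which
start at $x$ then remain in $\IntN$, so the argument of Case 1 applies, with $c=-\infty$.

With $\kappa=\kappa_1\wedge\kappa_2$, Case 3 and \eqref{eq:near} together cover all $x\in Q_{\geq0}(\kappa)$ and
$\delta\in(0,\kappa)$.
\end{proof}

    \subsection{Proof of \texorpdfstring{Theorem \ref{thm:main}}{the main theorem}}\label{sec:proof}
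Cover $\cK$ by finitely many of the neighborhoods in Proposition \ref{prop:local}, and assign to each $x\in\cK$ one
which contains it. Take $\delta_0,\epsilon\in(0,1)$ smaller than each of the corresponding $\kappa$. For now, let
$\delta\in(0,\delta_0]$.

Fix a Riemannian metric on $\fM$. The paths defining $\Bh(x,\delta)$ have speed $O(\delta)$ while they are in the
compact set $\overline\Omega$. So \ref{m:omega} holds if $\delta_0$ is small. By \ref{l:fields} and
\ref{l:density}, we may decrease $\epsilon$, independently of $x$ and $\delta$, so that
\begin{equation}\label{eq:lower}
\mu(\Phi^*Y^\delta)\approx1\quad\text{and}\quad J/J(0)\geq\tfrac12\qquad\text{on }Q(\epsilon).
\end{equation}
Define
\[
\Psi_{x,\delta}(t)=\Phi(\epsilon t),\qquad c_0=\max\{-1,c/\epsilon\},\qquad D=1/\epsilon .
\]
Parts \ref{m:center}, \ref{m:diffeo}, \ref{m:flat}, and \ref{m:normal} now follow from Proposition
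\ref{prop:local} and \ref{m:omega}.

\ref{m:hor}: The columns of $\Psi_{x,\delta}^*Y^\delta$ include the $\Wh_j^{x,\delta}$. Each column is a fixed
linear combination of commutators of the $\Wh_j^{x,\delta}$ of order at most $m\max_jd_j$. So \ref{l:fields} and
\eqref{eq:lower} give the claim.

\ref{m:hsmooth} and \ref{m:hpos}: Computing $\Lambda$ in the chart $\Phi$ gives
$\Lambda(x,\delta)=J(0)\,\mu(\Phi^*Y^\delta)(0)$. Hence
\[
h_{x,\delta}(t)=\frac{\epsilon^n}{\mu(\Phi^*Y^\delta)(0)}\cdot\frac{J(\epsilon t)}{J(0)},
\]
and we apply \ref{l:density} and \eqref{eq:lower}.

\ref{m:contain}: The last inclusion in each line is \ref{l:balls}. Let $\gamma$ be a path as in the definition of
$\Bh(x,\xi_1\delta)$. As long as $\gamma$ remains in the chart, $\Psi_{x,\delta}^{-1}\circ\gamma$ has velocity
$\sum_ja_j\xi_1^{d_j}\Wh_j^{x,\delta}$, whose norm is at most $C\xi_1$ by \ref{m:hor}. Suppose $\gamma$ leaves the
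open set $\Psi_{x,\delta}(Q(\eta_1))$. At the first exit time it lies in the compact set
$\Psi_{x,\delta}(\overline{Q(\eta_1)})$, so $\Psi_{x,\delta}^{-1}\circ\gamma$ has moved a distance $\eta_1$. This is
impossible if we choose $\xi_1<\eta_1/C$. We obtain the first inclusion of the first line. Intersecting with $\fN$
and using \ref{m:diffeo} and \ref{m:flat} gives the first inclusion of the second.

\ref{m:vol}--\ref{m:doubling1}: Let $\xi$ be the value of $\xi_1$ for $\eta_1=1/4$. By \ref{m:contain},
\[
B(x,\xi\delta)\subseteq\Psi_{x,\delta}(Q_{\geq c_0}(1))\subseteq B(x,\delta).
\]
Since $c_0\leq0$, the middle set has volume $\approx\Lambda(x,\delta)$, by \ref{m:hsmooth} and \ref{m:hpos}. The
formula for $\Lambda$ shows that $\Lambda(x,a\delta)\approx\Lambda(x,\delta)$ for each fixed $a>0$ and all
$\delta>0$. Therefore $\Vol(B(x,\delta))\approx\Lambda(x,\delta)$ for $\delta\leq\xi\delta_0$. With
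$\delta_1=\xi\delta_0/2$, this gives \ref{m:vol} and \ref{m:doubling}.

The function $\Lambda(\cdot,\delta_1)$ is continuous and positive on $\cK$, hence $\approx1$. Both
$\Lambda(x,\delta)$ and $\Vol(B(x,\delta))$ increase with $\delta$. So for $\delta\geq\delta_1$ the three quantities
in \ref{m:vol1} are all $\approx1$, while for $\delta\leq\delta_1$ they are all $\approx\Lambda(x,\delta)$ by
\ref{m:vol}. This proves \ref{m:vol1}. Finally, \ref{m:doubling1} follows from \ref{m:vol1} and
$\Lambda(x,2\delta)\approx\Lambda(x,\delta)$. \qed

\begin{center}
\textit{MSC 2020: 53C17 (Primary), 35H20 (Secondary)}
\end{center}

\end{document}
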